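\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bM}{\bar{\mathcal{M}}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfg}{\mathsf{g}}
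\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
\textbf{\LARGE Spectrum and degeneracies of the open\\[4pt] Bazhanov--Stroganov chain beyond generic parameters}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract.} Maillet, Niccoli and Pezelier studied the transfer matrix spectrum for cyclic representations of the 6-vertex reflection algebra at almost all values of the bulk and boundary parameters. We determine it at all values. The eigenvalues, with their algebraic multiplicities, are the solutions of one explicit equation: the monodromy of the Baxter equation and the averaged boundary monodromy matrix have the same trace. We also compute the dimensions of the eigenspaces. If the classical spectral curve is smooth above an explicit finite set of points, an eigenspace has dimension $2^m$, where $m$ counts the points at which both monodromy matrices are scalar. A counterexample shows that no formula in terms of these two matrices gives the dimensions for all parameters. The proofs rest on a form of Separation of Variables (SoV) that allows the separated variables to collide.
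\end{quote}

\tableofcontents

\section{Introduction}

Sklyanin's reflection algebra \cite{Skl} produces commuting transfer matrices for chains with integrable boundaries. When the anisotropy is a root of unity, the sites may carry the cyclic representations of Bazhanov and Stroganov \cite{BS}, which underlie the chiral Potts and lattice sine-Gordon models. The cases of physical interest lie on small subvarieties of the parameter space, for instance because the chain is homogeneous. A theorem about almost all parameters gives no information on such a subvariety.

For the closed chain, the eigenvalues satisfy functional relations \cite{BS,BBP} involving Tarasov's averaged monodromy matrix \cite{Tar}, and SoV was developed for generic parameters in \cite{GIPS,GN}. At the superintegrable point there are eigenspaces of dimension $2^m$, explained by a loop algebra symmetry; see \cite{ND,AP}. For the open chain, Xu, Hao, Yang, Cao, Yang and Shi \cite{Xu} obtained a truncation identity for the fused transfer matrices, analogous to Nepomechie's identity for the XXZ chain \cite{Nep}, and an inhomogeneous T-Q relation. Their identity is a necessary condition on the eigenvalues. Maillet, Niccoli and Pezelier treated completeness by SoV, first with a triangular boundary matrix \cite{MNP1} and then with general ones \cite{MNP2}. Their main result, Theorem 4.1 of \cite{MNP2}, states that for almost all parameters the spectrum is simple and is given by a discrete system of equations. The exceptional set is not described. The later SoV construction for reflection algebras in \cite{MN} concerns fundamental representations. We know of no earlier result on the multiplicities of the open cyclic chain at arbitrary parameters.

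The aim of this article is to treat the exceptional parameters as well. Theorem \ref{thm:spec} shows that the truncation identity is necessary and sufficient, and gives the algebraic multiplicities, with no condition on the parameters. Theorem \ref{thm:geom} gives the dimension of each eigenspace under an explicit condition (S), which allows the spectral curve to have arbitrary singularities away from finitely many special points. The two theorems together decide diagonalizability. One would like the second theorem to be unconditional too, but Proposition \ref{prop:no} rules this out.

Several ingredients come from earlier work. Averaging is due to Tarasov \cite{Tar}, and we use the boundary fusion of \cite{MezN}. Our first auxiliary site is an operator form of the gauge transformation of \cite{FKN,MNP2}; boundaries are also replaced by extra sites in \cite{CGJS}. Describing a spectrum by a possibly non-reduced algebra follows Mukhin, Tarasov and Varchenko \cite{MTV}. The formula $2^m$ was suggested by analogy with \cite{BB} and with Arinkin's Poincar\'e sheaf \cite{Ari}, and the passage to ordered variables is familiar from Coulomb branch algebras \cite{Web}. No result of these last four papers is used.

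Section 2 defines the model and the two monodromy matrices. Section 3 introduces two auxiliary sites and states the SoV theorem. Section 4 contains the main results, and Section 5 their T-Q form. The averaging formulae, the SoV theorem and a counting lemma are proved in Appendices A, B and C.

\section{Cyclic representations of the reflection algebra and their averages}

Let $p\geq3$ be odd, let $q$ be a primitive $p$-th root of unity, and put $\omega=q^{(p+1)/2}$, so that $\omega^2=q$. Throughout,
\[
[x]=x-x^{-1},\quad \mu=\lambda/\omega,\quad \nu=\lambda\omega,\quad \ell=\lambda^p,\quad X=q+q^{-1},
\]
\[
\Lambda=\Lambda(\lambda)=\lambda^2+\lambda^{-2},\qquad Z=Z(\lambda)=\ell^2+\ell^{-2}.
\]
Each of the $N\geq1$ sites carries $\C^p$, with operators satisfying $uv=qvu$ and $u^p=v^p=1$, and a Lax operator
\begin{equation}
L(\lambda)=\begin{pmatrix}A(\lambda)&B\\ C&D(\lambda)\end{pmatrix}
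=\begin{pmatrix}\lambda\alpha v-\beta(\lambda v)^{-1}&u(\omega^{-1}av+\omega bv^{-1})\\
u^{-1}(\omega cv+\omega^{-1}dv^{-1})&\gamma v\lambda^{-1}-\delta\lambda v^{-1}\end{pmatrix}.
\label{Lax}
\end{equation}
Its parameters depend on the site and satisfy $\alpha\gamma=ac$, $\beta\delta=bd$. The boundary matrices $K_\pm$ have the form
\[
K(\lambda)=\begin{pmatrix}e\lambda+e'/\lambda&k[\lambda^2]\\ k'[\lambda^2]&e'\lambda+e/\lambda\end{pmatrix},
\]
with arbitrary parameters $(e_\pm,e'_\pm,k_\pm,k'_\pm)\in\C^4$. The set $\cP$ of all parameters is a product of quadric cones and an affine space, hence an irreducible variety. Zero values are allowed. The matrices of \cite{MNP2} correspond to $(e,e',k,k')=(\zeta,-\zeta^{-1},\kappa\exp\tau,\kappa\exp(-\tau))/[\zeta]$. Choosing the other square root of $q$ amounts to changing the signs of $e_\pm,e'_\pm$.

Write $\adj\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)=\left(\begin{smallmatrix}D&-B\\-C&A\end{smallmatrix}\right)$ and $\hat L(\lambda)=-\adj L(1/\lambda)$. On $\cH=(\C^p)^{\otimes N}$ define
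\begin{gather*}
\cU(\lambda)=L_N(\mu)\cdots L_1(\mu)K_-(\mu)\hat L_1(\nu)\cdots\hat L_N(\nu)
=\begin{pmatrix}\cA(\lambda)&\cB(\lambda)\\ \cC(\lambda)&\cD(\lambda)\end{pmatrix},\\
\cT(\lambda)=\tr K_+(\nu)\,\cU(\lambda).
\end{gather*}
Let $R(\lambda)$ be the symmetric 6-vertex matrix with weights $[q\lambda],[\lambda],[q]$. Then $L$ satisfies $R_{12}(\lambda/\lambda')L_1(\lambda)L_2(\lambda')=L_2(\lambda')L_1(\lambda)R_{12}(\lambda/\lambda')$, where the indices now label auxiliary spaces. Both $\cU(\lambda)$ and $K(\mu)$ satisfy the reflection equation
\[
R_{12}(\lambda/\lambda')\cU_1(\lambda)R_{12}(\lambda\lambda'/q)\cU_2(\lambda')
=\cU_2(\lambda')R_{12}(\lambda\lambda'/q)\cU_1(\lambda)R_{12}(\lambda/\lambda').
\]
The quantum determinants are expressed through
\begin{gather*}
\rho_n(\lambda)=\alpha_n\delta_n\lambda^2+a_nd_n+b_nc_n+\beta_n\gamma_n\lambda^{-2},\qquad \rho=\textstyle\prod_n\rho_n,\\
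\Delta_-(\lambda)=\det K_-(\lambda)\,\rho(\lambda/\omega)\,\rho(1/(\lambda\omega)),\qquad \Delta(\lambda)=\det K_+(\lambda)\,\Delta_-(\lambda).
\end{gather*}
In particular $L_n(\lambda)\hat L_n(q/\lambda)=\rho_n(\lambda/\omega)$.

The following properties are standard; see \cite{Skl}, \cite[Section 3]{MNP1} and \cite[Lemma 4.1]{MNP2}. They are polynomial in the parameters, so they hold on all of $\cP$.

\begin{proposition}\label{prop:std}
(i) The $\cT(\lambda)$ commute with each other, and so do the $\cB(\lambda)$. Moreover $\cB(\lambda)=[\mu^2]\,\sfb(\Lambda)$ with $\sfb$ polynomial.

(ii) With $\Lambda'=\Lambda(\lambda')$,
\begin{gather}
\begin{split}
(\Lambda'-\Lambda)\cA(\lambda)\cB(\lambda')={}&(\Lambda'-\Lambda(\lambda/q))\cB(\lambda')\cA(\lambda)\\
&-[q]\,\cB(\lambda)\big([\lambda\lambda'/q]\cA(\lambda')+[\lambda'/\lambda]\cD(\lambda')\big),
\end{split}\label{AB}\\
[\lambda\lambda']\big(\cA(\lambda)\cA(\lambda')-\cA(\lambda')\cA(\lambda)\big)=[q]\big(\cB(\lambda')\cC(\lambda)-\cB(\lambda)\cC(\lambda')\big),\label{AA}\\
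\cA(\lambda)\cA(q/\lambda)+\cB(\lambda)\cC(q/\lambda)=\Delta_-(\mu).\label{qdet}
\end{gather}

(iii) If $K_+$ is diagonal, then
\begin{equation}
\cT(\lambda)=\mathsf a_+(\lambda)\cA(\lambda)+\mathsf a_+(1/\lambda)\cA(1/\lambda),\qquad
\mathsf a_+(\lambda)=\frac{[q\lambda^2]}{[\lambda^2]}(e_+\mu+e_+'/\mu).\label{Tdiag}
\end{equation}

(iv) $\cA,\cD$ have degree at most $2N+1$ in $\lambda$. $\cB,\cC$ have degree at most $2N+2$, with scalar coefficients of $\lambda^{2N+2}$. $\cT$ is a polynomial in $\Lambda$ of degree at most $N+2$. Its coefficient of $\Lambda^{N+2}$ is $y_1+y_2$, where $y_1=k_+'k_-\prod_n\alpha_n\beta_n$ and $y_2=k_+k_-'\prod_n\gamma_n\delta_n$. At $\lambda=\omega,i\omega$, that is at $\Lambda=\pm X$, the matrix $\cU$ is proportional to $1$ and to $\sigma^z$ respectively, and
\[
\cT(\omega)=X(e_++e_+')(e_-+e_-')\rho(1/\omega),\quad
\cT(i\omega)=(-1)^{N+1}X(e_+-e_+')(e_--e_-')\rho(i/\omega).
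\]
\end{proposition}

Let $\cE$ be the affine space of polynomials $\tau$ in $\Lambda$, of degree at most $N+2$, with this coefficient of $\Lambda^{N+2}$ and these two values. Let $\tau_0\in\cE$ be the element for which $\tau_0-(y_1+y_2)(\Lambda^2-X^2)\Lambda^N$ has degree at most one. Then
\begin{equation}
\tau=\tau_0+(\Lambda^2-X^2)\sum_{j=0}^{N-1}t_j\Lambda^j,\qquad
\cT=\tau_0+(\Lambda^2-X^2)\sum_{j=0}^{N-1}\mathsf t_j\Lambda^j.\label{tj}
\end{equation}
Eigenspaces and generalized eigenspaces of $\cT$ are the joint ones of the commuting operators $\mathsf t_j$. The set of eigenvalues is denoted by $\Sigma_\cT\subset\cE$.

\paragraph{The averaged monodromy matrix.}
A bar denotes the following substitution. Replace $q,\omega,u,v$ by $1$ and $\lambda$ by $\ell$. Replace the bulk parameters and $k,k'$ by their $p$-th powers. Replace $e$ by
\[
\bar e=s_1^p+s_2^p,\qquad\text{where } s_1+s_2=e,\quad s_1s_2=-kk',
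\]
and likewise for $e'$. The barred parameters are polynomials in the original ones. Put
\begin{equation}
\bM(\ell)=\bar K_+(\ell)\,\bar\cU(\ell).
\end{equation}
This is an explicit product of $2N+2$ numerical $2\times2$ matrices. The map $\ell\mapsto1/\ell$ sends $\bar K_+$ and $\bar\cU$ to their adjugates. Part (iv) above, like the one-site computations of Section 3, uses only $uv=qvu$. It therefore applies to barred quantities. In particular $\tr\bM$ is a polynomial in $Z$, and $\bM$ is scalar when $\ell^4=1$.

By factorization into two binomials, $s_1s_2=r_1r_2$ implies
\begin{equation}
\prod_{h=0}^{p-1}\big(s_1(\lambda q^h)^2+r_1+r_2+s_2(\lambda q^h)^{-2}\big)=s_1^p\ell^2+r_1^p+r_2^p+s_2^p\ell^{-2}.\label{tri}
\end{equation}
This applies to $\rho_n$, and to
\begin{equation}
g(\lambda)=s_1\lambda^2+e'+s_2\lambda^{-2},\qquad\text{which satisfies } g(\lambda)g(1/\lambda)=\det K(\lambda).\label{g}
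\end{equation}
Hence $\det\bM(\ell)=\prod_h\Delta(\lambda q^h)$.

\paragraph{The monodromy of the Baxter equation.}
For a polynomial $\tau$ in $\Lambda$, regarded as a function of $\lambda$, put
\begin{gather*}
\eta(\lambda)=\frac{[q\lambda^2][q^3/\lambda^2]}{[\lambda^2][q^2/\lambda^2]}\,\Delta(\mu),\qquad
S_\tau(\lambda)=\begin{pmatrix}\tau(\lambda)&-\eta(\lambda)\\1&0\end{pmatrix},\\
P_\tau(\lambda)=S_\tau(\lambda q^{p-1})\cdots S_\tau(\lambda q)S_\tau(\lambda).
\end{gather*}
Then $\det P_\tau=\det\bM$. The truncation identity is the equation
\begin{equation}
\tr P_\tau(\lambda)=\tr\bM(\lambda^p).\label{FE}
\end{equation}

We call $Z_*=Z(\lambda_*)$ \emph{special} if $Z_*=\pm2$, or if at least two of the $p$ numbers $\Delta(\lambda_*q^h)$ vanish. A multiple zero of $\Delta$, as in a homogeneous chain, does not by itself give a special point.

For each $Z_*\neq\pm2$ at which $\det\bM\neq0$, fix a point $\lambda_*$ above it; the proofs apply to every such choice. Define
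\begin{equation}
m(\tau)=\sum_{Z_*}\ \sup\big\{j\geq0:\ P_\tau(\lambda)\text{ and }\bM(\lambda^p)\text{ are both scalar modulo }(\lambda-\lambda_*)^j\big\}.\label{m}
\end{equation}

\section{Auxiliary sites and SoV representations}

Call a chain \emph{charged of rank $n$} if $K_+$ is diagonal and there is an operator $\Theta$ with the following properties:
\begin{itemize}
\item $\Theta$ commutes with $\cA$ and $\cD$, and $\Theta\cB=q^2\cB\Theta$;
\item $\cH_1=\ker(\Theta-1)$ has dimension $p^n$, and $\deg\sfb\leq n$;
\item on $\cH_1$, $\cT$ has degree at most $n+2$ in $\Lambda$, with a scalar coefficient of $\Lambda^{n+2}$.
\end{itemize}
Write $\bar\cB(\ell)=[\ell^2]\,\bar\sfb(Z)$. The next theorem is proved in the appendices. It allows multiple zeros of $\bar\sfb$, so $\cB$ need not be diagonalizable.

\begin{theorem}\label{thm:sov}
Consider a charged chain of rank $n\geq1$ such that $\bar\sfb$ has degree $n$ and no special zero. Let $\tau$ be a polynomial in $\Lambda$ satisfying \eqref{FE}. Suppose that on $\cH_1$ the difference $\cT-\tau$ is $\Lambda^2-X^2$ times a polynomial of degree less than $n$. Then the eigenspace of $\cT$ in $\cH_1$ for $\tau$ has dimension $2^{m(\tau)}$.
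\end{theorem}

To apply this theorem we enlarge the chain. Add a site $L$ at the outer end, and close the chain by a diagonal matrix $\diag(K_1,K_2)$ with parameters $(f,f',0,0)$. The new transfer matrix is $\tr\tilde K\cU$, where $\tilde K_{ji}=\sum_aK_a(\nu)L_{ai}(\mu)\hat L_{ja}(\nu)$. Explicitly,
\begin{equation}
\begin{aligned}
\tilde K_{11}&=K_2CB-K_1A(\mu)D(1/\nu),&\tilde K_{12}&=-[\nu^2]\,B\,(f\gamma v+f'\delta v^{-1}),\\
\tilde K_{22}&=K_1BC-K_2D(\mu)A(1/\nu),\quad&\tilde K_{21}&=[\nu^2]\,C\,(f\alpha v+f'\beta v^{-1}).
\end{aligned}\label{dress}
\end{equation}
A \emph{gauge site}, labelled $\mathrm g$, is one with $\beta=\gamma=b=c=0$. The chain with this site added carries a superscript $(1)$.

\begin{lemma}\label{lem:gauge}
For every $K_+$, the gauge site and $(f,f')$ can be chosen so that $\cT^{(1)}=\cT$ on $\ker(u_{\mathrm g}-1)\simeq\cH$. The enlarged chain is charged of rank $N$, with $\Theta=u_{\mathrm g}$. It has the same $\Delta$ and $\tr\bM$ as the original chain, and $\bM^{(1)}$ is conjugate to $\bM$, holomorphically, wherever $\det\bM\neq0$.
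\end{lemma}

\begin{proof}
For a gauge site, \eqref{dress} is the matrix $K(\nu)$ with
\begin{equation}
e=\frac{f\alpha\delta}q+f'ad,\quad e'=\frac{f'\alpha\delta}q+fad,\quad k=-\frac{a\delta f'}{\omega}u,\quad k'=\frac{\alpha df}{\omega}u^{-1}.\label{gpar}
\end{equation}
At $u=1$ every quadruple occurs:
\begin{itemize}
\item if $kk'\neq0$, take $\alpha=\delta=\omega$, $f^2-ef=f'^2-e'f'=kk'$, $a=-k/f'$, $d=k'/f$;
\item if $k'=0\neq e'$, take $\alpha=\delta=\omega$, $(f,f')=(e,e')$, $a=-k/e'$, $d=0$;
\item if $k'=e'=0$, take $\alpha=f=0$, $a=f'=1$, $d=e$, $\delta=-\omega k$.
\end{itemize}
The case $k=0$ is symmetric.

In \eqref{gpar} the two summands of $e$ have product $-kk'$, and so do those of $e'$. The barred computation therefore gives $\hat{\bar L}_{\mathrm g}\bar K_+^{(1)}\bar L_{\mathrm g}=\bar K_+$. This proves the claims on $\bM^{(1)}$, the conjugating matrix being $\hat{\bar L}_{\mathrm g}$. The equality $\Delta^{(1)}=\Delta$ is \eqref{g} with $g=(f\lambda+f'/\lambda)(\alpha\delta\lambda/q+ad/\lambda)$.

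The rows of $L_{\mathrm g}$ have degrees $1,-1$ in $v$, and the columns of $\hat L_{\mathrm g}$ have degrees $-1,1$. This gives the commutation with $\Theta$. The diagonal entries of $L_{\mathrm g}$ are proportional to $\lambda$, and those of $\hat L_{\mathrm g}$ to $1/\lambda$. By Proposition \ref{prop:std}(iv), the degrees in $\lambda$ satisfy
\begin{equation}
\deg\cB^{(1)},\ \deg\cC^{(1)}\leq2N+2,\qquad \deg\cA^{(1)},\ \deg\cD^{(1)}\leq2N+3.\label{deg1}
\end{equation}
Thus the chain is charged of rank $N$. We also note that the coefficients of $\lambda^{2N+3}$ in $\cA^{(1)}$ and $\cD^{(1)}$ are scalar multiples of $u_{\mathrm g}^{-1}$ and $u_{\mathrm g}$.
\end{proof}

The polynomial $\bar\sfb^{(1)}$ may have special zeros, and may even vanish. A second site supplies a parameter that moves its zeros. Choose $\lambda_0,t\in\C^*$ and put $Z_0=Z(\lambda_0)$, $\phi=\Lambda-\Lambda(\lambda_0)$. To the chain $(1)$ add a site $\mathrm r$ with
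\[
\alpha=-f,\quad\beta=f',\quad\delta=1/\gamma=\omega\lambda_0,\quad c=t,\quad d=-qt,\quad a=\alpha\gamma/t,\quad b=-\beta\delta/(qt),
\]
and close it by the diagonal matrix with parameters $(\delta,-\gamma,0,0)$. This chain carries a superscript $(2)$. Let $|0\rangle$ be the vector fixed by $v_{\mathrm r}$.

\begin{lemma}\label{lem:red}
(i) $\cT^{(2)}$ preserves $\cH^{(1)}\otimes|0\rangle$ and acts there as $\phi\,\cT^{(1)}$.

(ii) The pairs $\big(P^{(2)}_{\phi\tau},(Z-Z_0)P_\tau\big)$ and $\big(\bM^{(2)},(Z-Z_0)\bM\big)$ consist of matrices with equal traces, which are holomorphically conjugate where $(Z^2-4)\det\bM^{(2)}\neq0$. Moreover
\begin{equation}
\eta^{(2)}(\lambda)=\phi(\lambda)\phi(\lambda/q)\eta(\lambda),\label{eta2}
\end{equation}
and the special points of the chain $(2)$ are the original ones together with $Z_0$.

(iii) The chain $(2)$ is charged of rank $N+1$, with $\Theta=u_{\mathrm g}v_{\mathrm r}^{-2}$.

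(iv) Write $\bar K^{(1)}_+=\diag(\bar K_1,\bar K_2)$ and $s=-\bar K_2(\lambda_0^p)/t^p$. Then
\begin{equation}
[\ell^2]\,\bar\sfb^{(2)}=s^2\,\bar\cC^{(1)}-s\big(\bM^{(1)}_{11}-\bM^{(1)}_{22}\big)-\bar K_1\bar K_2\,\bar\cB^{(1)}.\label{pencil}
\end{equation}
\end{lemma}

\begin{proof}
(i) Apply \eqref{dress}, with $(\delta,-\gamma)$ in place of $(f,f')$, to $|0\rangle$. Both off-diagonal entries give zero, the lower one because $C|0\rangle=0$. On $|0\rangle$ one has $CB=-[q](\alpha\gamma-\beta\delta)$ and
\[
D(1/\nu)=-K_2,\qquad K_2D(\mu)=\phi,\qquad K_1A(\mu)+CB=-D(\mu)A(\nu).
\]
So the diagonal entries are $-\phi A(\nu)$ and $-\phi A(1/\nu)$. These are the entries of $\phi K_+^{(1)}(\nu)$.

(ii) The barred version of (i) reads $\hat{\bar L}_{\mathrm r}\bar K_+^{(2)}\bar L_{\mathrm r}=(Z-Z_0)\bar K_+^{(1)}$, which gives the claim on $\bM^{(2)}$. Next,
\[
\rho_{\mathrm r}(\lambda/\omega)=-(f\lambda+f'/\lambda)[\lambda_0\lambda/\omega],\qquad
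\det K_+^{(2)}(\lambda)=[\omega\lambda_0\lambda][\omega\lambda_0/\lambda].
\]
Hence $\Delta^{(2)}(\lambda)=\phi(\lambda\omega)\phi(\lambda/\omega)\Delta(\lambda)$. This gives \eqref{eta2} and the special points. It also gives $P^{(2)}_{\phi\tau}=(Z-Z_0)G^{-1}P_\tau G$ with $G=\diag(1,\phi(\lambda/q))$.

(iii) Conjugation by $\Theta$ multiplies the $(i,j)$ entry of each of $L_{\mathrm r}$, $\cU^{(1)}$, $\hat L_{\mathrm r}$ by $q^{2(j-i)}$. By \eqref{deg1}, $\cB^{(2)}$ and $\cT^{(2)}$ have degrees at most $2N+4$ and $2N+6$ in $\lambda$. The coefficients of $\lambda^3$ in $\tilde K_{11}$ and $\tilde K_{22}$ are multiples of $v_{\mathrm r}^{2}$ and $v_{\mathrm r}^{-2}$. So the coefficient of $\lambda^{2N+6}$ in $\cT^{(2)}$ is a linear combination of $\Theta^{-1}$ and $\Theta$.

(iv) We have $a^p+b^p=s$. The first row of $\bar L_{\mathrm r}$ is $(-\bar K_1,s)$, and the second column of $\hat{\bar L}_{\mathrm r}$ is $(s,\bar K_2)^t$.
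\end{proof}

\section{$\cT$-spectrum characterization and multiplicities}

We begin with the form of the equation \eqref{FE}. Call an even Laurent polynomial $w$ \emph{admissible} if its exponents lie between $-2N-4$ and $2N+4$, and
\[
w(\lambda)w(1/\lambda)=\Delta(\lambda),\qquad Xw(1)=\cT(\omega),\qquad Xw(i)=\cT(i\omega).
\]
One choice, available for all parameters, is $w=g_+(\lambda)g_-(\lambda)\rho(\lambda/\omega)$. Here $g_\pm$ are given by \eqref{g}, with the roles of $e_+$ and $e_+'$ exchanged when $N$ is even. For admissible $w$ put $\bar w(\ell)=\prod_hw(\lambda q^h)$ and $\ba(\lambda)=w(\mu)[q\lambda^2]/[\lambda^2]$, so that $\ba(\lambda)\ba(q/\lambda)=\eta(\lambda)$. For $\tau\in\cE$ and $Q\in\C[\Lambda]$ define
\begin{equation}
(\cL_\tau Q)(\lambda)=\frac{\tau(\lambda)Q(\lambda)-\ba(\lambda)Q(\lambda/q)-\ba(1/\lambda)Q(\lambda q)}{\Lambda^2-X^2}.\label{Bax}
\end{equation}
Let $D_\tau(\lambda)$ be the cyclic tridiagonal $p\times p$ matrix by which the numerator acts on the values $Q(\lambda q^h)$, $h\in\mathbb Z_p$.

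\begin{lemma}\label{lem:form}
$\cL_\tau$ is an endomorphism of the free rank $p$ module $\C[\Lambda]$ over $\C[Z]$, and
\begin{equation}
(Z^2-4)\det\cL_\tau=\det D_\tau=\tr P_\tau-\bar w(\ell)-\bar w(1/\ell).\label{detL}
\end{equation}
Moreover
\[
\tr P_\tau-\tr\bM=(Z^2-4)\sum_{j=0}^{N-1}\Phi_j\,Z^j,
\]
where the $\Phi_j$ are polynomials in the parameters and in the $t_0,\dots,t_{N-1}$ of \eqref{tj}. They have degree $p$ in the $t$'s. Their parts of degree $p$ are independent of the parameters and vanish together only at the origin.
\end{lemma}

\begin{proof}
The numerator of \eqref{Bax} is even and invariant under $\lambda\mapsto1/\lambda$. Its poles at $\lambda^4=1$ are at most simple, and the symmetry forces them to have even order. So it is a polynomial in $\Lambda$. At $\lambda=\omega,i\omega$ it vanishes, because there $\ba(1/\lambda)=0$, $\ba(\lambda)=\tau(\lambda)$ and $Q(\lambda/q)=Q(\lambda)$. Linearity over $\C[Z]$ is clear. The first equality in \eqref{detL} follows from $\prod_h(\Lambda(\lambda q^h)^2-X^2)=Z^2-4$. The second is the usual expansion of a cyclic tridiagonal determinant.

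Thus $\tr P_\tau$ is a polynomial in $Z$, equal to $2\bar w$ at $\ell=1,i$. Take the explicit $w$ above. By \eqref{tri}, $\bar w$ is the corresponding function for the barred parameters, so $\tr\bM=2\bar w$ at these points as well.

As $\lambda\to\infty$, we have $\tau/\lambda^{2N+4}\to y_1+y_2$ and $\eta/(\lambda^2/q)^{2N+4}\to y_1y_2$. Therefore
\[
\ell^{-2N-4}\tr P_\tau\ \longrightarrow\ \tr\begin{pmatrix}y_1+y_2&-y_1y_2\\1&0\end{pmatrix}^p=y_1^p+y_2^p,
\]
which is the coefficient of $Z^{N+2}$ in $\tr\bM$. This proves the expansion. The part of degree $p$ of $\sum\Phi_jZ^j$ is $\prod_h\sum_jt_j\Lambda(\lambda q^h)^j$. It vanishes identically only if all $t_j=0$.
\end{proof}

Let $\cF=\C[t_0,\dots,t_{N-1}]/(\Phi_0,\dots,\Phi_{N-1})$, and let $\cF_\tau$ be its localization at a solution $\tau$. Then $\dim\cF_\tau$ is the multiplicity of $\tau$ as a solution of \eqref{FE}.

\begin{theorem}\label{thm:spec}
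For every value of the bulk and boundary parameters:
\begin{itemize}
\item[I)] $\Sigma_\cT$ is the set of all $\tau\in\cE$ that satisfy \eqref{FE};
\item[II)] the operators $\mathsf t_j$ satisfy the relations of $\cF$, and the generalized eigenspace of $\tau$ has dimension $\dim\cF_\tau$.
\end{itemize}
The spectrum is simple on a dense open subset of $\cP$, and also on a dense open subset of the variety of homogeneous chains.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:form}, the top parts of the $\Phi_j$ form a regular sequence. The quotient by these top parts has a basis of $p^N$ monomials. The same monomials are a basis of $\cF$ at every point of $\cP$, and the matrices of multiplication by the $t_j$ are polynomial on $\cP$. In particular, the set where \eqref{FE} has $p^N$ distinct solutions is open.

This set contains a homogeneous chain. At all sites take $a=-d=1$, $b=c=\gamma=\delta=0$ and $\beta^p=\alpha^{-p}=x$, with $x$ large and real. Take $k_-=k_+'=1$ and all other boundary parameters zero. Then
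\[
\bar\sfb=(-1)^N\chi(\ell)\chi(1/\ell),\qquad
\chi(\ell)=(\bar L^N)_{11}=\prod_{j=1}^N\Big([\ell/x]-2\cos\frac{\pi j}{N+1}\Big).
\]
So $\bar\sfb$ has $N$ distinct zeros, all larger than $2$. Here $\Delta=0$, and $\tau=(\Lambda^2-X^2)\theta(\Lambda)$ with $\theta$ of degree $N$ and leading coefficient $(\alpha\beta)^N$. Equation \eqref{FE} becomes $\prod_h\theta(\Lambda(\lambda q^h))=\bar\sfb(Z)$. Choosing one of the $p$ values of $\Lambda$ above each zero of $\bar\sfb$ gives $p^N$ distinct solutions.

Now consider the irreducible variety of chains with a gauge site. It maps onto $\cP$ by Lemma \ref{lem:gauge}. Each of the following holds on a nonempty open subset of it.
\begin{itemize}
\item Equation \eqref{FE} has $p^N$ distinct solutions in $\cE$.
\item The polynomial $\bar\sfb^{(1)}$ has degree $N$ and does not vanish at $\pm2$. Indeed, take the sites and $K_-$ above, with $a_{\mathrm g}=0$ and $\alpha_{\mathrm g}=1$. Then $\bar\sfb^{(1)}=-\bar\sfb$.
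\item The only special points are $\pm2$. Indeed, the zeros in $\lambda^2$ of $g_\pm$ and of the $\rho_n$ can be prescribed freely.
\end{itemize}
Where all three hold, Theorem \ref{thm:sov} shows that each of the $p^N$ solutions is an eigenvalue. Since $\dim\cH=p^N$, we get $\cH\simeq\cF$ as modules over $\C[t_0,\dots,t_{N-1}]$ on a dense subset of $\cP$. There
\[
\Phi_j(\mathsf t)=0,\qquad {\det}_{\cH}\Big(z-\sum_jz_j\mathsf t_j\Big)={\det}_{\cF}\Big(z-\sum_jz_jt_j\Big)
\]
for all $z,z_j$. These identities are polynomial on $\cP$, so they hold everywhere. Comparing the linear factors of the two determinants proves I) and II). The last assertion follows from the homogeneous example, since the homogeneous chains form an irreducible variety.
\end{proof}

We turn to the eigenspaces. The classical spectral curve is $y^2=\mathfrak d(Z)$, where
\[
\mathfrak d(Z)=\frac{(\tr\bM)^2-4\det\bM}{Z^2-4}
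\]
is a polynomial of degree at most $2N+2$. The following condition asks that this curve be smooth above infinity and above the special points:
\begin{equation}
\Delta\not\equiv0,\qquad\deg\mathfrak d\geq2N+1,\qquad\text{no special point is a multiple zero of }\mathfrak d.\tag{S}
\end{equation}

\begin{theorem}\label{thm:geom}
Assume (S). For every $\tau\in\Sigma_\cT$, the eigenspace of $\tau$ has dimension $2^{m(\tau)}$.
\end{theorem}

\begin{proof}
\emph{Choice of $\lambda_0$.} Let $\Gamma_\tau(\lambda)$ be the $(1,1)$ entry of $S_\tau(\lambda q^{p-1})\cdots S_\tau(\lambda q)$. The off-diagonal entries of $P_\tau(\lambda)$ are $-\eta(\lambda)\Gamma_\tau(\lambda)$ and $\Gamma_\tau(\lambda/q)$. Suppose $\Gamma_\tau\equiv0$, so that $P_\tau$ is diagonal. The relation $P_\tau(q\lambda)S_\tau(\lambda)=S_\tau(\lambda)P_\tau(\lambda)$ then shows that $\lambda\mapsto q\lambda$ exchanges its two diagonal entries. As $p$ is odd, they are equal. Then $\mathfrak d\equiv0$ by \eqref{FE}, contrary to (S).

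We can therefore choose $\lambda_0$ at which $Z^2-4$, $\det\bM$, $\mathfrak d$ and $\Gamma_\tau$ are all nonzero. Form the chains $(1)$ and $(2)$ of Section 3.

\emph{The second site adds no eigenvectors.} Apply Theorem \ref{thm:spec} to these chains, of $N+1$ and $N+2$ sites. By \eqref{eta2}, $\eta^{(2)}$ vanishes at $\lambda_0$ and at $q\lambda_0$. So for an unknown $\vartheta\in\cE^{(2)}$, equation \eqref{FE} at $\lambda_0$ reads
\[
\vartheta(\lambda_0)\,\Gamma^{(2)}_\vartheta(\lambda_0)=0.
\]
At $\vartheta=\phi\tau$ the second factor equals $\Gamma_\tau(\lambda_0)\prod_{h=1}^{p-1}\phi(\lambda_0q^h)\neq0$. Hence $\vartheta(\lambda_0)=0$ in the local algebra $\cF^{(2)}_{\phi\tau}$. By Lemma \ref{lem:red}(i), the hyperplane $\vartheta(\lambda_0)=0$ is $\phi\,\cE^{(1)}$. On it, by Lemma \ref{lem:red}(ii), equation \eqref{FE} for the chain $(2)$ is $Z-Z_0$ times the one for the chain $(1)$. Thus $\cF^{(2)}_{\phi\tau}\simeq\cF^{(1)}_\tau$.

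The two generalized eigenspaces therefore have the same dimension. It follows that the one of $\cT^{(2)}$ lies in $\cH^{(1)}\otimes|0\rangle$. Intersecting with $\ker(\Theta-1)$, we identify the eigenspace of $\cT^{(2)}$ for $\phi\tau$ in this kernel with the eigenspace of $\cT$ for $\tau$.

\emph{Choice of $t$.} Since $\bar K_2(\lambda_0^p)\neq0$, the number $s$ in \eqref{pencil} can take any nonzero value. Write $\bar\sfb^{(2)}=c_2s^2+c_1s+c_0$ with $c_j\in\C[Z]$. By \eqref{deg1} and \eqref{pencil},
\[
\deg c_2\leq N,\qquad\deg c_0,\ \deg c_1\leq N+1,\qquad c_1^2-4c_0c_2=\mathfrak d.
\]
By (S), one of $c_0,c_1$ has degree $N+1$. A common zero of the $c_j$ is a multiple zero of $\mathfrak d$, so it is neither special nor equal to $Z_0$. The chain $(2)$ has finitely many special points. Hence, for all but finitely many $s$, the polynomial $\bar\sfb^{(2)}$ has degree $N+1$ and no special zero.

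On $\ker(\Theta-1)$, the coefficient of $\Lambda^{N+3}$ in $\cT^{(2)}$ and its values at $\Lambda=\pm X$ are scalars. By Lemma \ref{lem:red}(i) they are those of $\phi\tau$. So Theorem \ref{thm:sov} applies, and the dimension is $2^{m^{(2)}(\phi\tau)}$. By Lemma \ref{lem:red}(ii), the sums $m^{(2)}(\phi\tau)$ and $m(\tau)$ have the same terms away from $Z_0$. This point is excluded from the first sum, and contributes zero to the second because $\mathfrak d(Z_0)\neq0$.
\end{proof}

\begin{corollary}
Assume (S). Then $\cT$ is diagonalizable if and only if $\dim\cF_\tau=2^{m(\tau)}$ for every $\tau\in\Sigma_\cT$. If all $m(\tau)$ vanish, in particular if $\mathfrak d$ has only simple zeros, then $\cH$ is the regular representation of $\cF$. In that case every operator commuting with all $\cT(\lambda)$ is a polynomial in the $\mathsf t_j$.
\end{corollary}

\begin{proof}
The first claim combines the two theorems. If an eigenspace is a line, the dual of the generalized eigenspace is a cyclic $\cF_\tau$-module, by Nakayama's lemma. It has dimension $\dim\cF_\tau$, so it is free. Finally $\cF_\tau$ is a complete intersection, hence isomorphic to its dual.
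\end{proof}

For the next two examples let $p=3$, $N=1$ and $\alpha=\beta=\gamma=\delta=1$. Expanding the definition of $\cT$ gives
\begin{equation}
\begin{aligned}
\mathsf t_0={}&k_+'k_-'B^2+B\big((q^{-1}k_+'e_--k_-'e_+)v+(qk_+'e_-'-k_-'e_+')v^{-1}\big)\\
&+k_+k_-C^2+C\big((k_-e_+-qk_+e_-)v+(k_-e_+'-q^{-1}k_+e_-')v^{-1}\big)\\
&-(e_+e_-+q^{-1}k_+'k_-+qk_+k_-')v^2-(e_+'e_-'+qk_+'k_-+q^{-1}k_+k_-')v^{-2}.
\end{aligned}\label{one}
\end{equation}

Degeneracies do occur under (S). Take $a=d=1/b=1/c=\exp(i\pi/4)$, with parameters $(1,1,0,0)$ for $K_+$ and $(0,0,1,-1)$ for $K_-$. The special points are $0,\pm2$, and $\mathfrak d=-4(Z+2)(Z-4)^2$. Equation \eqref{FE} reads $(t_0-\sqrt2)^2(t_0+2\sqrt2)=0$. For $t_0=\sqrt2$, both monodromy matrices are scalar at $Z=4$, and $m=1$. In agreement with Theorem \ref{thm:geom}, the matrix $\mathsf t_0-\sqrt2=(B+C)(v+v^{-1})-\sqrt2$ has rank one.

Without (S), the theorem cannot be saved by changing the definition of $m$.

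\begin{proposition}\label{prop:no}
There are two chains, with all parameters nonzero, that have the same $\cE$, $\Delta$ and $\bM$, and a single eigenvalue $\tau$. Its eigenspace has dimension $3$ for one chain and less than $3$ for the other. Hence the dimension of an eigenspace need not be a power of two, and it is not in general determined by $P_\tau$ and $\bM$.
\end{proposition}

\begin{proof}
In \eqref{one} take $a=c=1$, and parameters $(q^2-q,q^2-q,1,1)$ for $K_+$. The remaining parameters are
\[
\text{(I)}\quad b=1/d=-q,\ \ K_-:(-1,1,1,-1);\qquad
\text{(II)}\quad b=d=-1,\ \ K_-:(2,-2,1,-1).
\]
In both cases $\bar b=\bar d=-1$, $\bar e_-=-\bar e_-'=2$, $\tau_0=0$ and $\Delta_-=(\Lambda-2)^2(\Lambda+1)^2$. So $\cE$, $\Delta$ and $\bM$ agree.

In case (I) we have $B=u(qv-v^{-1})$ and $C=u^{-1}(q^2v-v^{-1})$. With $J=1+v+v^2$,
\[
B^2=qu^{-1}J,\quad C^2=q^2uJ,\quad B(q^2v-v^{-1})=uJ,\quad C(qv-v^{-1})=u^{-1}J.
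\]
The last line of \eqref{one} vanishes, and
\[
\mathsf t_0=-B^2-q^2B(q^2v-v^{-1})+C^2+qC(qv-v^{-1})=0.
\]
By Theorem \ref{thm:spec}, zero is also the only eigenvalue in case (II). There the coefficient of $v^2$ in $\mathsf t_0$ is $-3(q^2-q)$, so $\mathsf t_0\neq0$.
\end{proof}

\section{Functional equation of T-Q type}

Fix any admissible $w$. By Lemma \ref{lem:form},
\[
F(Z)=\frac{\tr\bM(\ell)-\bar w(\ell)-\bar w(1/\ell)}{Z^2-4}
\]
is a polynomial of degree at most $N$, and $\det\cL_\tau-F=\sum_{j<N}\Phi_jZ^j$. Consider the equation
\begin{equation}
\tau(\lambda)Q(\lambda)=\ba(\lambda)Q(\lambda/q)+\ba(1/\lambda)Q(\lambda q)+(\Lambda^2-X^2)F(Z),\label{TQ}
\end{equation}
which is of the type found in \cite{Xu,MNP2}.

\begin{theorem}
For all parameters and all $\tau\in\Sigma_\cT$, equation \eqref{TQ} has a nonzero solution $Q\in\C[\Lambda]$. If $F\not\equiv0$, this solution is unique and has degree at most $(p-1)N$.

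Conversely, let $\deg F=N$ and $\tau\in\cE$. If \eqref{TQ} has a polynomial solution that is not divisible by $Z-Z_*$ for any zero $Z_*$ of $F$, then $\tau\in\Sigma_\cT$.
\end{theorem}

\begin{proof}
Equation \eqref{TQ} is $\cL_\tau Q=F$. By Theorem \ref{thm:spec}, $\tau\in\Sigma_\cT$ is equivalent to $\det\cL_\tau=F$. Assume this. If $F\equiv0$, then $\cL_\tau$ has a nonzero kernel. Otherwise $\cL_\tau$ is injective, and $Q=(\adj\cL_\tau)\,1$ is the solution. On the values at the points $\lambda q^h$, the operator $\cL_\tau$ acts by a matrix with entries $O(\lambda^{2N})$. Cramer's rule then gives the bound on the degree.

Conversely, $\cL_\tau Q=F$ implies $(\det\cL_\tau)Q=F\,(\adj\cL_\tau)\,1$. The coordinates of $Q$ over $\C[Z]$ have no common zero among the zeros of $F$. Hence $F$ divides $\det\cL_\tau$. Since $\deg(\det\cL_\tau-F)<N$, the two are equal.
\end{proof}

When $F$ has $N$ distinct zeros $Z(\zeta_a)\neq\pm2$, equation \eqref{FE} is equivalent to the discrete system $\det D_\tau(\zeta_a)=0$. This is the form used in \cite{MNP2}, where the $\zeta_a$ are taken to be zeros of the gauged $\cB$-operator. Note that a zero of $\bar\sfb^{(1)}$ other than $\pm2$ is a zero of $F$ only if $\bM^{(1)}_{11}$ equals $\bar w(\ell)$ or $\bar w(1/\ell)$ there. We do not assume this, and our proofs do not use the SoV theorems of \cite{MNP2}.

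\section{Conclusions}

The eigenvalues of the open Bazhanov--Stroganov chain, and their algebraic multiplicities, are given by \eqref{FE} for all parameters. Under (S), an eigenspace has dimension greater than one exactly when the classical and the quantum monodromy are scalar at a common point in the sum \eqref{m}. Each such point, counted with multiplicity, doubles the dimension.

When (S) fails, as it does for instance when both boundary matrices are diagonal, we have not determined the eigenspaces. Proposition \ref{prop:no} shows that an answer covering all such cases must involve data beyond the two monodromy matrices.

\appendix
\section*{Appendices}

\section{Averages of the reflection algebra generators}

Put $\lambda_j=\lambda q^{1-j}$ for $1\leq j\leq p$.

\begin{lemma}\label{lem:av}
For all parameters,
\[
\cB(\lambda_1)\cdots\cB(\lambda_p)=\bar\cB(\ell),\qquad
\cA(\lambda_1)\cdots\cA(\lambda_p)=\bar\cA(\ell)+\cB(\lambda)Y(\lambda),
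\]
where the operator $Y$ has matrix elements in $\C[\lambda^{\pm1},[\ell^2]^{-1}]$.
\end{lemma}

\begin{proof}
\emph{One site.} For commuting variables $x_1,x_2$ we claim that
\begin{equation}
\prod_{j=1}^p\big(x_1L_{1i}(\lambda_j)+x_2L_{2i}(\lambda_j)\big)=x_1^p\bar L_{1i}(\ell)+x_2^p\bar L_{2i}(\ell),\label{frob}
\end{equation}
with the factors ordered from left to right. Let $\sigma$ be the shift $\lambda\mapsto\lambda/q$. For $i=1$ the product is $(U_1+U_2+U_3)^p$, where
\[
U_1=x_1\alpha\lambda v\,\sigma,\qquad U_2=x_2C\sigma,\qquad U_3=-x_1\beta(\lambda v)^{-1}\sigma.
\]
These satisfy $U_aU_b=q^2U_bU_a$ for $a<b$. By the $q$-binomial theorem the product is $U_1^p+U_2^p+U_3^p$, and likewise $C^p=c^p+d^p$. This proves \eqref{frob} for $i=1$. For $i=2$, use $v/\lambda$, $B$, $q^{-1}$ in place of $\lambda v$, $C$, $q$.

Take $p$ auxiliary spaces, labelled by lower indices, with basis vectors $|1\rangle,|2\rangle$ in each. Put $W=\sum_j\ker R_{j,j+1}(q)$. The kernel of $R(q)$ is the antisymmetric line, so $(\C^2)^{\otimes p}/W$ is the $p$-th symmetric power. The Yang--Baxter relation shows that $L_1(\lambda_1)\cdots L_p(\lambda_p)$ preserves $W$. By \eqref{frob}, modulo $W$ it acts on the span of $|1^p\rangle,|2^p\rangle$ as $\bar L(\ell)$. The same holds for $\hat L$, which is again of the form \eqref{Lax}.

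\emph{Fusion.} Define $\mathbb U_1=\cU_1(\lambda_1)$ and
\[
\mathbb U_j=\mathbb U_{j-1}\,R_{1j}(\lambda_1\lambda_j/q)\cdots R_{j-1,j}(\lambda_{j-1}\lambda_j/q)\,\cU_j(\lambda_j).
\]
Define $\mathbb K_j$ in the same way from $K_-(\mu)$. Write $\cU(\lambda)=M(\lambda)K_-(\mu)\hat M(\lambda)$. The Yang--Baxter relation gives $\hat M_1(\lambda)R_{12}(\lambda\lambda'/q)M_2(\lambda')=M_2(\lambda')R_{12}(\lambda\lambda'/q)\hat M_1(\lambda)$. Hence
\[
\mathbb U_p=M_1(\lambda_1)\cdots M_p(\lambda_p)\ \mathbb K_p\ \hat M_1(\lambda_1)\cdots\hat M_p(\lambda_p).
\]
By the reflection and Yang--Baxter equations, $R_{j,j+1}(q)\mathbb K_p=\mathbb K'_pR_{j,j+1}(q)$, where $\mathbb K_p'$ has the labels $j,j+1$ exchanged. So $\mathbb K_p$ preserves $W$.

Put $\varkappa=\prod_{i<j}[\lambda_i\lambda_j]$. If $K_-$ is diagonal, then $\mathbb K_p|i^p\rangle=\varkappa\,(\bar K_-)_{ii}|i^p\rangle$. Since $\langle1^p|$ annihilates $W$, in this case
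\begin{equation}
\langle1^p|\mathbb U_p|i^p\rangle=\varkappa\ \bar\cU_{1i}(\ell),\qquad i=1,2.\label{fus}
\end{equation}

Next insert a gauge site beside a diagonal $K_-$ with parameters $(f,f',0,0)$. Direct multiplication shows that $L(\mu)K_-(\mu)\hat L(\nu)$ is the matrix $K(\mu)$ with $e,e'$ as in \eqref{gpar} and
\[
k=\frac{a\alpha f}{q\omega}\,uv^2,\qquad k'=-\frac{d\delta f'}{q\omega}\,u^{-1}v^{-2}.
\]
On an eigenvector of $uv^2$ this is a numerical matrix. As in Lemma \ref{lem:gauge}, every matrix with $kk'\neq0$ is obtained. Moreover $(uv^2)^p=1$ and $kk'=-ff'\alpha\delta ad/q$, so the barred product is $\bar K$. Thus \eqref{fus} holds when $k_-k_-'\neq0$. Being polynomial in the parameters, it holds always.

\emph{The two matrix elements.} Conservation of spin by $R$ gives, by induction on the number of auxiliary spaces,
\[
\langle1^p|\mathbb U_p|2^p\rangle=\prod_{i<j}[\lambda_i\lambda_j/q]\ \cB(\lambda_1)\cdots\cB(\lambda_p).
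\]
The scalar factor is $\varkappa$, because division by $\omega$ permutes the $\lambda_j$. This proves the first formula.

For the second, work modulo operators of the form $\cB(\lambda)Y(\lambda)$. By \eqref{AB} with $\lambda'=\lambda/q$, the product $\cA(\lambda)\cB(\lambda/q)$ is of this form. Iterating, $\cA(\lambda_1)\cdots\cA(\lambda_{j-1})\cB(\lambda_j)\equiv0$. Induction on $j$ now gives
\[
\langle1^j|\mathbb U_j\equiv\prod_{a<b\leq j}[\lambda_a\lambda_b]\ \cA(\lambda_1)\cdots\cA(\lambda_j)\,\langle1^j|.
\]
Compare with \eqref{fus}, noting that $\varkappa$ is invertible in $\C[\lambda^{\pm1},[\ell^2]^{-1}]$.
\end{proof}

\section{SoV representation with colliding variables}

We prove Theorem \ref{thm:sov}. Let $\cK$ be the whole state space of the charged chain.

\subsection{Ordered separated variables}

Lemma \ref{lem:av} gives $\prod_h\sfb(\Lambda(\lambda q^h))=\bar\sfb(Z)$. So the coefficient $b_0$ of $\Lambda^n$ in $\sfb$ has a nonzero scalar $p$-th power. Put $\mathsf m=b_0^{-1}\sfb$ and $\sfg=b_0^{-p}\,\bar\sfb$. Both are monic of degree $n$. The coefficients of $\mathsf m$ commute with each other, with $b_0$ and with $\Theta$.

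Let the ring $\mathrm{Sym}$ of symmetric polynomials in $X_1,\dots,X_n$ act on $\cK$ by $\prod_i(\Lambda-X_i)=\mathsf m(\Lambda)$. Define
\[
\tilde\cK=\C[X_1,\dots,X_n]\otimes_{\mathrm{Sym}}\cK,\qquad
\tilde\cH=\C[X_1,\dots,X_n]\otimes_{\mathrm{Sym}}\cH_1.
\]
The polynomial ring is free of rank $n!$ over $\mathrm{Sym}$, and $1,X_i,\dots,X_i^{n-1}$ is part of a basis. Hence $\dim\tilde\cH=n!\,p^n$. The $S_n$-invariant part of $\tilde\cH$ is $\cH_1$.

Let $T_p$ be the polynomial with $T_p(\Lambda)=Z$, and put $Z_i=T_p(X_i)$. Since $\prod_h(\Lambda(\lambda q^h)-X_i)=Z-Z_i$, on $\tilde\cK$ we have
\begin{equation}
\prod_{i=1}^n(Z-Z_i)=\sfg(Z).\label{split}
\end{equation}
Let $\cS$ be the quotient of $\C[Z_1,\dots,Z_n]$ by the coefficients of this relation. It has dimension $n!$.

Put $\cO=\C[Z]/(\sfg)$ and $\cR=\C[\Lambda]/(\sfg(T_p(\Lambda)))$. By \eqref{split}, $\cR^{\otimes n}$ acts on $\tilde\cK$, its $i$-th factor through $X_i$. Because $\sfg(\pm2)\neq0$, there is a unit $\xi\in\cO$ with $\xi^{2p}+\xi^{-2p}=Z$. Its value at each zero of $\sfg$ can be any point above that zero. Where $\det\bM\neq0$, take the point $\lambda_*$ used in \eqref{m}. At the other zeros, which are not special, choose it so that the only vanishing factor $\eta(\xi q^h)$ has $h=0$. Then
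\[
\eta_h=\eta(\xi q^h)\ \text{ is a unit of $\cO$ for }1\leq h\leq p-1.
\]
The elements $\Lambda(\xi q^h)$, $h\in\mathbb Z_p$, have invertible differences. Therefore $\cR=\prod_h\cO$, with $\Lambda=\Lambda(\xi q^h)$ in the $h$-th factor. Let $\lambda\in\cR$ be the element $(\xi q^h)_h$, and let $\sigma$ be the $\cO$-automorphism of $\cR$ with $\sigma(\lambda)=\lambda/q$. Denote by $\lambda_i,\xi_i,\sigma_i$ their copies in the $i$-th factor of $\cR^{\otimes n}$.

The element $[\lambda_i\lambda_j]$ is a unit. Indeed, at a point where it vanished we would have $Z_i=Z_j$, hence $\xi_i=\xi_j$, hence $\xi_i^{4p}=1$, which is excluded.

\subsection{The shift operators}

For an operator function $G(\lambda)=\sum_jg_j(\lambda)G_j$ with scalar $g_j$, and for $\psi\in\cK$, put
\[
G(\lambda_i)\psi=\sum_jg_j(\lambda_i)\,(1\otimes G_j\psi)\in\tilde\cK.
\]
Substitution of $\lambda_i^{-1}$, and substitution in functions of two variables, are defined in the same way. Any product whose leftmost factor is $\cB(\lambda)$ becomes zero at $\lambda=\lambda_i^{\pm1}$, since $\prod_j(X_i-X_j)=0$.

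Substitute $\lambda=\lambda_i^{\pm1}$ in \eqref{AB}. Cancel $[\lambda'^2/q]$ and the monic polynomial $\Lambda'-X_i$. The leading coefficient in $\Lambda'$ shows that $b_0$ commutes with $\cA(\lambda_i^{\pm1})$. What remains is
\[
\cA(\lambda_i^{\pm1})\,\mathsf m(\Lambda')\psi=\sigma_i^{\pm1}\Big(\prod_j(\Lambda'-X_j)\Big)\,\cA(\lambda_i^{\pm1})\psi.
\]
Consequently the formula
\[
\sE_i^\pm(f\otimes\psi)=\sigma_i^{\pm1}(f)\,\mathsf a_+(\lambda_i^{\pm1})\,\cA(\lambda_i^{\pm1})\psi
\]
respects the tensor product over $\mathrm{Sym}$, and defines operators on $\tilde\cH$. They satisfy $\sE_i^\pm f=\sigma_i^{\pm1}(f)\sE_i^\pm$, so they are $\cS$-linear. The group $S_n$ permutes them. Substitution in \eqref{AA}, \eqref{qdet} and Lemma \ref{lem:av} gives
\begin{equation}
\begin{gathered}
\sE_i^+\sE_j^+=\sE_j^+\sE_i^+,\qquad\sE_i^+\sE_i^-=\eta(\lambda_i),\qquad\sE_i^-\sE_i^+=\eta(q\lambda_i),\\
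(\sE_i^+)^p=\bM_{11}(\xi_i^p),\qquad(\sE_i^-)^p=\bM_{11}(\xi_i^{-p})=\bM_{22}(\xi_i^p).
\end{gathered}\label{Erel}
\end{equation}

Decompose $\tilde\cH=\bigoplus_{\mathbf h}\tilde\cH_{\mathbf h}$, where $\mathbf h\in\{0,\dots,p-1\}^n$ and $\lambda_i=\xi_iq^{h_i}$ on $\tilde\cH_{\mathbf h}$. The operator $\sE_i^+$ raises $h_i$ by one. By \eqref{Erel} it is a bijection between the corresponding summands when $h_i<p-1$. So every summand has dimension $n!$.

The projector $\pi$ onto $\tilde\cH_{\mathbf 0}$ is given by a symmetric polynomial. Thus $\tilde\cH_{\mathbf 0}=\C[X_1,\dots,X_n]\otimes_{\mathrm{Sym}}\pi\cH_1$, and $\pi\cH_1$ is a line $\C\Omega$. On $\tilde\cH_{\mathbf 0}$ each $X_i=\Lambda(\xi_i)$ acts as an element of $\cS$. Hence $\tilde\cH_{\mathbf 0}=\cS\Omega$, and this module is free by dimension. The vectors $\prod_i(\sE_i^+)^{h_i}\Omega$ are therefore a basis of $\tilde\cH$ over $\cS$. They give an $S_n$-equivariant isomorphism
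\[
\tilde\cH\simeq\cS\otimes(\C^p)^{\otimes n}.
\]

Put $y=\bM_{11}(\xi^p)$ and $y'=\bM_{22}(\xi^p)$. By \eqref{Erel}, the operators $\sE_i^\pm$ act on the $i$-th factor by the following matrices over $\cO$, taken at $Z=Z_i$:
\[
\begin{aligned}
\sE^+|h\rangle&=|h+1\rangle\quad(h<p-1),&\qquad\sE^+|p-1\rangle&=y\,|0\rangle,\\
\sE^-|h\rangle&=\eta_h|h-1\rangle\quad(h>0),&\sE^-|0\rangle&=y'(\eta_1\cdots\eta_{p-1})^{-1}|p-1\rangle.
\end{aligned}
\]
Moreover $yy'=\eta_0\cdots\eta_{p-1}$ in $\cO$. Put $\tau_h=\tau(\xi q^h)$ and $\sD=\diag(\tau_h)-\sE^+-\sE^-$. Write $\sD_i$ for its action on the $i$-th factor.

By \eqref{Tdiag}, $(\cT-\tau)(\lambda_i)\psi=\sD_i\psi$ for $\psi\in\cH_1$. The element $X_i^2-X^2$ is a unit, since $T_p(\pm X)=\pm2$. The quotient $(\cT-\tau)/(\Lambda^2-X^2)$ has degree less than $n$, and $1,X_i,\dots,X_i^{n-1}$ is part of a basis over $\mathrm{Sym}$. So the eigenspace is
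\begin{equation}
\big\{\psi\in\big(\cS\otimes(\C^p)^{\otimes n}\big)^{S_n}:\ \sD_i\psi=0\text{ for all }i\big\}.\label{eig}
\end{equation}

\subsection{Smith form of the Baxter matrix}

Let $Z_*$ be a zero of $\sfg$ of order $r$. The corresponding local factor of $\cO$ is $\C[\epsilon]/(\epsilon^r)$, with $\epsilon=\xi-\xi(Z_*)$. By \eqref{FE}, $\det\sD=\tr P_\tau(\xi)-y-y'=0$ in this ring.

Suppose first that $\det\bM=0$ at $Z_*$. Then $y$ or $y'$ vanishes there, and so does one corner entry of $\sD$. One of the two corner minors of size $p-1$ is then triangular modulo $\epsilon$, with invertible diagonal. Hence the local Smith form is $\diag(1,\dots,1,\epsilon^r)$.

Suppose next that $\det\bM\neq0$ at $Z_*$, so that $y$ is a unit. The cokernel of $\sD$ has generators $|h\rangle$, $h\in\mathbb Z$, and relations
\[
|h+1\rangle=\tau_h|h\rangle-\eta_h|h-1\rangle,\qquad|h+p\rangle=y\,|h\rangle.
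\]
It is therefore presented by the $2\times2$ matrix $P_\tau(\xi)-y$. Regard this matrix over $\C[[\epsilon]]$. By \eqref{FE}, its determinant is $\det(\bM-y)=-\bM_{12}\bM_{21}$. The entry $\bM_{12}$ has order $r$. Let $r'$ be the order of $\bM_{21}$, and let $j$ be the least order of an entry of $P_\tau-y$. These may be infinite, and $2j\leq r+r'$.

If $j\geq r$, then $r'\geq r$ and the matrix vanishes modulo $\epsilon^r$. If $j<r$, its Smith exponents modulo $\epsilon^r$ are $j$ and $\min(r+r'-j,r)$. In both cases the two exponents, taken at most $r$, have sum
\[
r+\min(j,r,r').
\]
Since $P_\tau$ and $\bM$ have equal traces, $\min(j,r,r')$ is the largest order to which both are scalar. This is the term of $Z_*$ in \eqref{m}. Points where $\bar\sfb\neq0$ contribute nothing to \eqref{m}.

Collecting the local forms, we find $U,V\in GL_p(\cO)$ with $U\sD V=\diag(1,\dots,1,d_1,d_2)$. Here $d_1,d_2$ are monic divisors of $\sfg$, and $d_1d_2/\sfg$ is a polynomial of degree $m(\tau)$. The change of basis $V(Z_1)\otimes\cdots\otimes V(Z_n)$ commutes with $S_n$. It identifies \eqref{eig} with the space of Lemma \ref{lem:count} below, whose dimension is $2^{m(\tau)}$. This proves Theorem \ref{thm:sov}.\qed

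\section{Counting symmetric solutions}

\begin{lemma}\label{lem:count}
Let $\sfg$ be monic of degree $n$, and let $\cS$ be defined by \eqref{split}. Let $d_1,d_2$ be monic divisors of $\sfg$ such that $d_1d_2/\sfg$ is a polynomial of degree $m$. The space of $\psi\in(\cS\otimes(\C^2)^{\otimes n})^{S_n}$ that are annihilated, for every $i$, by $\diag(d_1(Z_i),d_2(Z_i))$ acting on the $i$-th factor has dimension $2^m$.
\end{lemma}

\begin{proof}
An invariant $\psi$ is determined by its components $\psi_r$ along $|1^r2^{n-r}\rangle$, for $0\leq r\leq n$. These are arbitrary elements of $\cS_r=\cS^{S_r\times S_{n-r}}$. The algebra $\cS_r$ is the coordinate ring of the factorizations $\sfg=f_1f_2$ into monic factors of degrees $r$ and $n-r$, with $f_1=\prod_{i\leq r}(Z-Z_i)$. It is a complete intersection of dimension $\binom nr$ over $\C$, because the $S_r\times S_{n-r}$-invariant polynomials are free of this rank over the symmetric ones.

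The conditions are $d_1(Z_i)\psi_r=0$ for $i\leq r$, and $d_2(Z_i)\psi_r=0$ for $i>r$. For $i\leq r$ the elements $1,Z_i,\dots,Z_i^{r-1}$ are part of a basis of $\cS$ over $\cS_r$, and similarly for $i>r$. So the conditions say that $\psi_r$ is annihilated by the ideal $I_r\subset\cS_r$ generated by the coefficients of the remainders of $d_1$ modulo $f_1$ and of $d_2$ modulo $f_2$. Since $\cS_r$ is Gorenstein, the annihilator of $I_r$ has dimension $\dim\cS_r/I_r$.

The algebra $\cS_r/I_r$ represents the factorizations with $f_1\mid d_1$ and $f_2\mid d_2$. Monic polynomials can be cancelled over any ring. Hence $f_2\mid d_2$ means that $f_1=(\sfg/d_2)f$ with $f$ monic, and then $f_1\mid d_1$ means that $f$ divides $d_1d_2/\sfg$. So $\cS_r/I_r$ is the coordinate ring of the monic divisors of $d_1d_2/\sfg$ of degree $j=r-\deg(\sfg/d_2)$. Its dimension is $\binom mj$, and it is zero unless $0\leq j\leq m$. As $r$ runs from $0$ to $n$, each such $j$ occurs once. The total is $\sum_j\binom mj=2^m$.
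\end{proof}

\end{document}
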